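# Periodic and chaotic satellite constellations beyond action minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study equal satellites that form one orbit of a finite rotation group around a heavy central body, with potential $1/r^\alpha$, $1\le\alpha<2$. Fenucci and Gronchi obtained collision-free periodic motions in 19 Platonic homotopy classes by minimizing the action. We obtain them, for large central mass, in every class satisfying a local winding bound, whatever its length. For $\alpha=1$ we exclude one degenerate resonance. For Newtonian gravity we also show that every sufficiently large fixed central mass admits infinitely many periodic constellations and positive topological entropy. Finally, we prove the conjecture of Fenucci and Gronchi on the minimizers of their $\Gamma$-limit.

## 1. Introduction

Let $G\subset SO(3)$ be a finite non-cyclic group of order $N$, and let $\alpha\in[1,2)$. Put a body of mass $m_0=1/\varepsilon$ at the origin and unit masses at $m_0^{1/(2+\alpha)}Rq(t)$, $R\in G$. This is a solution of the $(1+N)$-body problem exactly when

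$$
\ddot q=\nabla\big(|q|^{-\alpha}+\varepsilon V(q)\big),\qquad V(q)=\frac12\sum_{R\ne I}|(R-I)q|^{-\alpha}.\tag{1}
$$

Collisions occur when $q$ meets a rotation axis.

### Known results

Fenucci and Gronchi [5] minimize the action in homotopy classes of curves with $q(t+T)=Rq(t)$. They exclude partial collisions for classes that are "$\alpha$-simple and not tied to two coboundary axes". They exclude total collisions by a level estimate, verified for 19 classes and all $m_0$ [5, Theorem 6.2]. For the 12 Newtonian classes they show that the minimizers converge to chains of circular arcs [5, Theorem 6.3]. For $\alpha>1$ the shape of the limit is their Conjecture 6.1.

Constantineau, García-Azpeitia and Lessard [2] obtained eleven Newtonian families for large $m_0$, by computer-assisted continuation from Kepler ellipses. Fenucci [3] determined the type of the minimizers of the planar $1/r^\alpha$ problem for every winding number, extending [8, 12]. Without a central body, [7, 4] give finite lists of Newtonian solutions, and [6] gives periodic and chaotic motions for non-Newtonian exponents.

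Bolotin [1] has general shadowing theorems for nondegenerate Newtonian collision chains. They overlap with the simplest Newtonian cases of Theorem 1 below. The chains in Theorem 2 are not hyperbolic, and infinitely many of them are degenerate.

### Galleries and sleeves

The group $G$ is the rotation subgroup of a reflection group. Its *mirrors* cut $S^2$ into $2N$ triangles, with area and angles at most $\pi/2$. The vertices are the *poles*, where the rotation axes meet $S^2$.

A *gallery* is a sequence $(\tau_k)_{k\in\mathbb Z}$ of triangles in which $\tau_{k-1}$ and $\tau_k$ are adjacent along a side $e_k$, and $\tau_{k+1}\neq\tau_{k-1}$. We exclude galleries that turn forever around one pole. A curve *follows* the gallery if its radial projection avoids the poles and runs through the $\tau_k$ in order, crossing each $e_k$ once.

The gallery is *$(n,R)$-periodic*, with $R\in G$, if $\tau_{k+n}=R\tau_k$. Periodic galleries encode the homotopy classes of [5].

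Glue disjoint copies of the $\tau_k$ along the $e_k$. The resulting strip $\Sigma$ is the *sleeve*, and its vertices lie on its two boundary lines. A *geodesic* of $\Sigma$ is a locally shortest unit-speed curve running through the closed triangles in order. It consists of great-circle arcs that meet at vertices with angle at least $\pi$ inside $\Sigma$. It is *closed, of length $L$*, if advancing its parameter by $L$ agrees with the shift $k\mapsto k+n$.

Put $\chi_\alpha=2\pi/(2-\alpha)$.

**Definition.** A periodic gallery is *$\alpha$-convex* if every angle of $\Sigma$ is at most $\chi_\alpha$, and each boundary line has an angle smaller than $\chi_\alpha$.

Every $\alpha$-simple class that is not tied to two coboundary axes is $\alpha$-convex. Indeed, $\alpha$-simple means that all angles are at most $2\pi\lfloor1/(2-\alpha)\rfloor\le\chi_\alpha$. If all angles on one boundary line equal $\chi_\alpha$, they are multiples of $2\pi$. That line then runs back and forth along a single side, which is the tied case.

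### New results

**Theorem 1.** *Fix an $\alpha$-convex $(n,R)$-periodic gallery and $T>0$. If $\alpha=1$, assume:*

> (H) *No closed geodesic of $\Sigma$ with length in $2\pi\mathbb Z$ contains half a great circle.*

*Then for all small $\varepsilon>0$, equation (1) has a collision-free solution $q_\varepsilon$ that follows the gallery and satisfies $q_\varepsilon(t+T)=Rq_\varepsilon(t)$.*

*Every sequence $\varepsilon\to0$ has a subsequence along which $q_\varepsilon$ converges uniformly to a chain of Kepler arcs lying over a closed geodesic $\Gamma$ of $\Sigma$. If $\alpha>1$, or if the length of $\Gamma$ is not in $2\pi\mathbb Z$, the limit consists of circular arcs centred at the origin and swept uniformly.*

Now let $G$ be tetrahedral, octahedral or icosahedral. The four triangles around a pole of order two form a *rhombus*, and the rhombi tile $S^2$. Fix $\tau_0$. A sequence $\omega\in\{+,-\}^{\mathbb Z}$ defines a gallery $\tau(\omega)$: on entering its $j$-th rhombus, the gallery runs through all four triangles in the sense $\omega_j$, and leaves through the outer side of the fourth. If $\omega$ has period $n$, then $\tau(\omega)$ is $(4n,R)$-periodic for some $R\in G$.

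**Theorem 2.** *Let $\alpha=1$, and let $G$ be one of these three groups. There is $\varepsilon_0>0$ such that, for every $\varepsilon\in(0,\varepsilon_0)$ and every $\omega$, equation (1) has a collision-free solution of energy $-1/2$ that follows $\tau(\omega)$. It can be chosen periodic if $\omega$ is periodic. As $\varepsilon\to0$, $|q(t)|\to1$ uniformly in $t$ and $\omega$.*

*For each such $\varepsilon$ there are infinitely many geometrically distinct periodic solutions, and a compact collision-free invariant set of positive topological entropy.*

The last result concerns minimizers. Let $\mathcal K$ be the homotopy class of collision-free $H^1$ curves with $q(t+T)=Rq(t)$ defined by a periodic gallery. Let $L_{\min}$ be the infimum over $\mathcal K$ of the length of $q/|q|$ on $[0,T]$. This is $(\Delta\theta)_{\min}/M$ in [5].

**Proposition 3.**

(a) *If $L_{\min}<2\pi$, every minimizer of the $\Gamma$-limit functional of [5] consists of circular arcs centred at the origin and swept uniformly. Thus Conjecture 6.1 of [5] holds.*

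(b) *If $L_{\min}>2\pi\lceil1/(2-\alpha)\rceil$, the action of (1) has no collision-free minimizer in $\mathcal K$, for any $\varepsilon>0$.*

Bounded angles force $L_{\min}\to\infty$ as $n\to\infty$. So, for given $G$ and $\alpha$, minimization can reach only finitely many of the classes in Theorems 1 and 2.

Our mass thresholds are not explicit, whereas [5] treats its 19 classes for all $m_0$. We do not know whether (H) can be removed.

The proofs use the fixed point index. The role of the angle $\chi_\alpha$ is known from [11], and the use of mirrors in the borderline case comes from [7]. Negative curvature is used as in [9], and Section 7 uses Conley's idea of an isolating neighbourhood.

## 2. The equations and a deformation

By the scaling $q(t)\mapsto c^2q(c^{-2-\alpha}t)$, we may fix the energy to be $-(2-\alpha)/2$. Write $q=rs$ with $s\in S^2$, and $x=(r,p)$ with $p=\dot r$. Set

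$$
K=2r^{2-\alpha}-(2-\alpha)r^2-r^2p^2,\qquad D=\{r>0,\ K>0\},
$$

$$
\mu=2r^{2-\alpha}/K,\qquad w=\varepsilon\mu(x)V(s).
$$

The energy relation reads $|q\times\dot q|^2=K(1+w)$. On $D$ we can therefore use the arc length $\sigma$ of $s$ as independent variable, with $dt=r^2(K(1+w))^{-1/2}d\sigma$. A prime denotes $d/d\sigma$.

The radial component of (1) becomes

$$
x'=\frac{X(x)+wY(x)}{\sqrt{1+w}},\tag{2}
$$

where

$$
X=\frac{r^2}{\sqrt K}\Big(p,\ \frac K{r^3}-\frac\alpha{r^{1+\alpha}}\Big),\qquad Y=\Big(0,\ \frac{(2-\alpha)\sqrt K}{2r}\Big).
$$

Put $\nu=s\times s'$ and define $\kappa$ by $s''=-s+\kappa\nu$. The $\nu$-component of (1) is $\kappa=\frac{w}{2(1+w)}\partial_\nu\log V$.

The flow $\Phi^\sigma$ of $X$ is the radial Kepler motion as a function of the polar angle. It preserves $K$. Its only equilibrium is the circular motion $x_*=(1,0)$, where $K=\alpha$. The other level sets of $K$ are closed orbits around $x_*$, and their period $\Theta(K)$ is the angle between consecutive pericentres. It tends to $2\pi/\sqrt{2-\alpha}$ as $K\to\alpha$. For $1<\alpha<2$ it is strictly monotone, by [10, Theorem 1.1] and scaling.

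Let $\rho_a$ be the spherical distance to the pole $a$. On $S^2$ we have $V=\sum k_a\sin^{-\alpha}\rho_a$, with $k_a>0$ and one term for each axis. Fix $\alpha_1\in(\alpha,2)$ and put

$$
u_*=-\frac{\alpha_1}2\sum\log\sin\rho_a,
$$

again with one term for each axis. We keep (2) and replace the curvature equation by

$$
\kappa=(1-\eta)\frac{v}{2(1+v)}\,\partial_\nu\log V+\eta\,\partial_\nu u_*,\qquad v=\varepsilon\big(1-\lambda+\lambda\mu(x)\big)V(s),\tag{3}
$$

where $\lambda,\eta\in[0,1]$. The true problem is $(\lambda,\eta)=(1,0)$. For $\lambda=0$, equation (3) does not involve $x$. It then describes the geodesics of

$$
g_\eta=e^{2u}ds^2,\qquad u=\tfrac{1-\eta}2\log(1+\varepsilon V)+\eta u_*.
$$

Fix a compact set $D_0\subset D$ and let $\varepsilon\le1$. A *solution* will mean a solution of (2)–(3), defined for all $\sigma\in\mathbb R$, that avoids the poles and has $x\in D_0$. When $\lambda=0$, all statements about $s$ also hold for (3) alone. Constants may depend on $D_0$, but not on $\varepsilon,\lambda,\eta$.

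Both $V$ and $u_*$ are invariant under the reflections. Hence an orbit tangent to a mirror runs along it into a pole. Solutions therefore cross mirrors transversally.

## 3. Passages near a pole

Use polar coordinates $(\rho,\psi)$ in a small cap $\rho\le\rho_1$ around a pole $a$, with $\psi$ lifted to $\mathbb R$. The caps are taken disjoint, each meeting only the mirrors through its centre. Define $\beta$ by

$$
\rho'=\cos\beta,\qquad \psi'=\sin\beta/\sin\rho.
$$

Then $\kappa=\beta'+\cot\rho\sin\beta$.

The terms of $V$ and $u_*$ from the other axes are smooth near $a$. Their sum is critical at $a$ and even about each mirror longitude $\psi_0$. Its $\psi$-derivative is therefore $O(\rho^2|\psi-\psi_0|)$. Thus (3) gives

$$
\kappa=A\cot\rho\sin\beta+E\cos\beta,\qquad \beta'=-(1-A)\cot\rho\sin\beta+E\cos\beta,\tag{4}
$$

where

$$
A=\Big[(1-\eta)\frac\alpha2\frac v{1+v}+\eta\frac{\alpha_1}2\Big](1+O(\rho)),\qquad |E|\le C\rho|\psi-\psi_0|
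$$

for every mirror longitude $\psi_0$. In particular $|E|\le C\rho$. When $\eta=0$ we have $|E|\le C\varepsilon\rho$.

For small $\rho_1$ there is $\gamma>0$ such that $0\le A\le1-2\gamma$ and

$$
(\rho^2/2)''=\cos^2\beta+(1-A)\rho\cot\rho\,\sin^2\beta-E\rho\sin\beta\cos\beta\ge\gamma.
$$

Each passage through the cap thus has a unique closest point, at distance $b>0$ from $a$. Measuring $\sigma$ from that point,

$$
\sqrt{b^2+\gamma\sigma^2}\le\rho\le b+|\sigma|,\qquad \rho|\rho'|\ge\gamma|\sigma|.\tag{5}
$$

By (2), $|x'-X(x)|\le C\sqrt w$. So (5) gives, on every interval $J$ of length at most one,

$$
\int_J|x'-X(x)|\,d\sigma\le C\sqrt\varepsilon\,|J|^{1-\alpha/2}.\tag{6}
$$

**Lemma 4.** *Consider a sequence of passages with $b\to0$ and $\psi(0)$ bounded. The parameters may vary. Along a subsequence there are numbers $\psi_-$ and $\psi_+$, limits of values of $\psi$ on the incoming and outgoing halves, with these properties.*

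(a) *$|\psi_+-\psi_-|\ge\pi$. If $b^\alpha/\varepsilon\to0$, then $|\psi_+-\psi_-|\ge\chi_\alpha$.*

(b) *Suppose that $\eta=0$ and $\varepsilon\to0$, or that $\psi_+$ is a mirror longitude. Then $(\psi,\sin\beta)\to(\psi_+,0)$ at each fixed $\rho\in(0,\rho_1]$ on the outgoing half. The corresponding statement holds for $\psi_-$ and the incoming half.*

*Proof.* Pass to a subsequence on which $\eta$ and $\psi(0)$ converge, $\beta(0)=\pm\pi/2$ is constant, and $v(0)/(1+v(0))\to v_0\in[0,1]$. Divide $\rho$ and $\sigma$ by $b$. By (6), $x$ is asymptotically constant on bounded rescaled intervals. The passages therefore converge locally to the solution of

$$
\rho'=\cos\beta,\qquad\psi'=\frac{\sin\beta}\rho,\qquad\beta'=-(1-A_0(\rho))\frac{\sin\beta}\rho,\qquad\rho(0)=1,
$$

where

$$
A_0(\rho)=(1-\eta)\frac\alpha2\,\frac{v_0\rho^{-\alpha}}{1-v_0+v_0\rho^{-\alpha}}+\eta\frac{\alpha_1}2.
$$

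On this solution $|\sin\beta|=\exp\big(-\int_1^\rho(1-A_0)\,d\rho/\rho\big)$. Hence $\psi$ has limits $\psi_\pm$, and

$$
|\psi_+-\psi_-|=2\int_1^\infty|\tan\beta|\,\frac{d\rho}\rho.
$$

This quantity increases with $A_0$, and equals $\pi/(1-A_0)$ for constant $A_0$. We always have $A_0\ge0$. If $b^\alpha/\varepsilon\to0$, then $v_0=1$ and $A_0\ge\alpha/2$. This proves (a).

Return to the original scale and put $S=\sin\beta$. On the outgoing half with $\rho\ge2b$, (5) gives $\cos\beta\ge\gamma/2$. There

$$
\frac{dS}{d\rho}=-(1-A)\cot\rho\,S+E\cos\beta,\qquad\Big|\frac{d\psi}{d\rho}\Big|\le\frac{C|S|}\rho.
$$

Let $S_\Lambda,\psi_\Lambda$ be the values at $\rho=\Lambda b$, where $\Lambda\ge2$. Integration gives $|S|\le|S_\Lambda|(\Lambda b/\rho)^\gamma+\rho^2\sup(|E|/\rho)$, and then

$$
\sup\big(|\psi-\psi_\Lambda|+|S|\big)\le C|S_\Lambda|+C\rho_1^2\sup(|E|/\rho).
$$

The suprema are over $\Lambda b\le\rho\le\rho_1$. In the first case of (b), the last term is $O(\varepsilon)$. In the second it is at most $C\rho_1^2\sup|\psi-\psi_+|$, which can be absorbed when $\rho_1$ is small. In both cases

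$$
\sup\big(|\psi-\psi_+|+|S|\big)\le C\big(|\psi_\Lambda-\psi_+|+|S_\Lambda|\big)+o(1).
$$

Let $b\to0$ and then $\Lambda\to\infty$. ∎

For a solution following a gallery, let $t_k$ be the value of $\sigma$ at which it crosses $e_k$. We normalize $t_0=0$.

**Lemma 5.** *Let $\eta=0$.*

(a) *There is $\varepsilon_1>0$, independent of the gallery, such that for $\varepsilon<\varepsilon_1$ no solution stays in one triangle for length $\pi$.*

(b) *Let $\varepsilon\to0$ along a sequence of solutions following galleries with all angles at most $\chi_\alpha$. Along a subsequence, each $\tau_k$ is eventually constant and $(s,x)\to(\Gamma(\sigma),\Phi^\sigma x_0)$ locally uniformly, where $\Gamma$ is a geodesic of the limit sleeve. Away from the poles, $s$ converges in $C^1$.*

*Proof.* By Arzelà–Ascoli and (6), any sequence of solutions with $\varepsilon\to0$ has a subsequential limit $(\Gamma,\Phi^\sigma x_0)$. Away from the poles $\kappa=O(\varepsilon)$, so there the convergence is $C^1$ and $\Gamma$ is a great-circle arc. By (5), $\Gamma$ meets poles at isolated parameter values. By Lemma 4, the two arcs at such a point make an angle of at least $\pi$, measured along the approximating curves.

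Suppose the curves stayed in one triangle on $[0,\pi]$. Then $\Gamma$ could not meet a vertex on $(0,\pi)$, so it would be half a great circle inside a triangle. This is impossible, and (a) follows.

For (b), part (a) lets us assume that every $t_k$ converges. The bound on the angles ensures that the limits tend to $\pm\infty$ with $k$. The angle condition just proved says that the lift of $\Gamma$ is locally shortest. ∎

## 4. Compactness and the spherical index

Fix an $\alpha$-convex $(n,R)$-periodic gallery and $\varepsilon<\varepsilon_1$. Call a solution following it *closed* if

$$
s(\sigma+L)=Rs(\sigma),\qquad x(\sigma+L)=x(\sigma),\qquad L=t_n.
$$

Let $\Xi$ be the open rectangle of unit vectors based in the interior of $e_0$ and pointing into $\tau_0$. Starting from $(\xi,x)\in\Xi\times D$, integrate up to $e_n$ and apply $R^{-1}$. This defines a continuous return map $\Pi$ on the open set of data whose orbits cross exactly $e_1,\dots,e_n$, in order. Its fixed points with orbit in $D_0$ are the closed solutions. For $\lambda=0$ it has the form

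$$
\Pi(\xi,x)=(\Pi_0(\xi),f_\xi(x)).
$$

The *index* of a compact isolated set of fixed points is the Brouwer degree of $\mathrm{id}-\Pi$ near that set. It is additive, and it is invariant under homotopies whose total fixed point set is compact. We also use a product rule.

> (P) Let $Q$ be a compact, relatively open set of fixed points of $\Pi_0$. Suppose the fixed points of $\Pi$ over $Q$ form a compact set, and $f_\xi$ has index $\iota$ for every $\xi\in Q$. Then $\Pi$ has index $\iota\cdot\operatorname{ind}(\Pi_0,Q)$ over $Q$.

To see this, work in a compact isolating neighbourhood, in which $f_\xi$ has index $\iota$ for all $\xi$ near $Q$. Perturb $\Pi_0$ so that its fixed points there are nondegenerate. Near each of them, deform $\Pi$ to a product.

**Lemma 6.** *The closed solutions with $\eta=0$ and $\lambda\in[0,1]$ form a compact set. So do the closed solutions of (3) alone with $\lambda=0$ and $\eta\in[0,1]$.*

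*Proof. Distance from the poles.* Suppose a sequence of closed solutions approaches a pole. By periodicity we may assume that $b\to0$ at a fixed vertex of $\Sigma$, of angle $\varphi\le\chi_\alpha$. During these passages $\psi$ lies in an interval $[0,\varphi]$ whose endpoints are the two boundary sides.

Since $\varepsilon$ is fixed, Lemma 4(a) gives $|\psi_+-\psi_-|\ge\chi_\alpha$. Thus $\varphi=\chi_\alpha$ and $\{\psi_-,\psi_+\}=\{0,\varphi\}$. By Lemma 4(b), the two halves converge to the two boundary sides. These lie in mirrors, so by continuous dependence the solutions also approach both neighbouring vertices on the same boundary line. By induction, every angle on that line equals $\chi_\alpha$. This contradicts $\alpha$-convexity.

*Length.* For $\eta=0$, Lemma 5 gives $L\le n\pi$. Now let $\lambda=0$. Since $\Delta\log\sin\rho_a=-1$, the function $u_*$ is subharmonic off the poles. So is $\log(1+\varepsilon V)$, because sums of log-subharmonic functions are log-subharmonic. The curvature form of $g_\eta$ is $(1-\Delta u)\,dA$. Hence a disc inside a triangle has total curvature at most $\pi/2$.

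If the lengths were unbounded, a limit would be a complete $g_\eta$-geodesic that stays in one triangle, away from its vertices. Its orbit closure contains a recurrent geodesic $c$, which cannot touch the sides.

If $c$ is closed or crosses itself, it contains a simple loop. By Gauss–Bonnet this loop encloses curvature at least $\pi$, a contradiction. Otherwise, take a very short geodesic segment orthogonal to $c$ at $c(0)$. Since $c$ is simple, it crosses this segment only nearly orthogonally. The first return to the segment cuts out a disc with two exterior angles close to $\pm\pi/2$. Its total curvature is at least $\pi-o(1)$, again a contradiction.

Thus every sequence of closed solutions has a subsequence converging to a solution. The limit crosses the mirrors transversally, so it follows the same gallery. ∎

**Lemma 7.** *For $\lambda=\eta=0$, the total index of $\Pi_0$ is $\pm1$.*

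*Proof.* By Lemma 6 we may compute the index at $\eta=1$. There are at least three axes, so $\Delta u_*\ge3\alpha_1/2>1$ and $g_1$ has negative curvature.

Give the compact annulus $\Sigma/(k\mapsto k+n)$ the metric $g_1$. Its boundary sides are geodesics. Near a vertex of spherical angle $\varphi$, the metric is asymptotic to a flat sector of angle

$$
(1-\alpha_1/2)\varphi<(1-\alpha/2)\chi_\alpha=\pi.
$$

Take a shortest loop going once around the annulus. It avoids the vertices, since it could be shortened there. It cannot touch a boundary side, since it would then run along that side into a vertex. So it is a closed geodesic in the interior.

By Gauss–Bonnet, no geodesic monogon or bigon bounds a disc. Hence this geodesic never leaves a triangle through the side by which it entered, and it follows the gallery.

Two distinct closed geodesics following the gallery would be simple in the annulus. They would bound a bigon or a smaller annulus, and Gauss–Bonnet excludes both. So $\Pi_0$ has exactly one fixed point. It is nondegenerate, because negative curvature excludes nonzero periodic normal Jacobi fields. ∎

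## 5. Proof of Theorem 1 for $\alpha>1$

From now on $\eta=0$. Let $\mathcal L$ be the set of lengths at most $n\pi$ of closed geodesics of $\Sigma$. This is a finite set of positive numbers, for every $\alpha$. Indeed, a closed geodesic through a pole is a chain of arcs whose lengths are distances between poles. One that avoids the poles is a great circle, and its length lies in $(2\pi/M)\mathbb Z$, where $M$ is the order of $R$.

By the monotonicity of $\Theta$, there is a disc $U=\{K>K_0\}$ such that $x_*$ is the only fixed point of $\Phi^L$ in $\overline U$, for all $L\in\mathcal L$. Take $D_0=\{K\ge K_0/2\}$. Restrict $\Pi$ to data with $x(0)\in U$ whose orbits keep $x$ in the interior of $D_0$. By (6), $K$ changes by $O(\sqrt\varepsilon)$ over length $n\pi$. So closed solutions starting in $\overline U$ stay away from $\partial D_0$.

By Lemma 5, a limit of such solutions as $\varepsilon\to0$ satisfies $\Phi^Lx_0=x_0$ with $L\in\mathcal L$. Hence $x_0=x_*$. For small $\varepsilon$, therefore, no closed solution has $x(0)\in\partial U$, for any $\lambda$. By Lemma 6 the index of $\Pi$ is independent of $\lambda$.

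At $\lambda=0$, for each fixed point $\xi$ of $\Pi_0$, the map $f_\xi$ is uniformly close on $\overline U$ to some $\Phi^L$ with $L\in\mathcal L$. The latter maps the disc to itself without boundary fixed points, so it has index $1$. By (P) and Lemma 7, $\Pi$ has index $\pm1$. This gives a closed solution at $\lambda=1$.

Along a subsequence, $s\to\Gamma$ and $x\to x_*$. The factor $dt/d\sigma$ is bounded and converges almost everywhere to $r^2/\sqrt K>0$. Thus the convergence is also uniform in physical time over a period, and the periods have a positive limit. Rescaling gives the prescribed $T$. ∎

## 6. The Newtonian case

Let $\alpha=1$. Now $\Phi^L$ is the identity for $L\in2\pi\mathbb Z$, so we need the first correction in $\varepsilon$. Put

$$
\zeta=\frac{r(1-ip)}{\sqrt K},\qquad z=\frac{\zeta-1}{\zeta+1},\qquad\delta=\varepsilon\log\frac1\varepsilon.
$$

Then

$$
1+|\zeta|^2=\mu,\qquad r=\frac{2(\operatorname{Re}\zeta)^2}{1+|\zeta|^2},\qquad p=-\frac{\operatorname{Im}\zeta}{\operatorname{Re}\zeta}.
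$$

Thus $z$ identifies $D$ with the unit disc, and $x_*$ with $0$. Differentiation gives

$$
X\zeta=\tfrac i2(\zeta^2-1),\qquad Y\zeta=-\tfrac12(i+\zeta\operatorname{Im}\zeta),\qquad(Y-\tfrac12X)\zeta=-\tfrac i4(1+|\zeta|^2).
$$

Therefore $\Phi^\sigma z=e^{i\sigma}z$, and (2) becomes

$$
z'=iz+\varepsilon V(s)Z(z)+O(w^2),\qquad Z(z)=-\frac i2\,\frac{(1+|z|^2)^2}{(1-\bar z)^2}.\tag{7}
$$

Consider solutions converging to $\Gamma$ as in Lemma 5(b), and assume that $\Gamma$ contains no half great circle. List in order all poles $a_j$ on $\Gamma$, whether or not it bends there. The arc from $a_j$ to $a_{j+1}$ has length $\ell_j\in(0,\pi)$.

Let the closest approach to $a_j$ occur at $\sigma_j$, at distance $b_j$. Put

$$
\sigma_*=\rho_1/2,\qquad k_j=k_{a_j},\qquad z_j=e^{i\sigma_*}z(\sigma_j-\sigma_*).
$$

**Lemma 8.** *We have $b_j=O(\sqrt\varepsilon)$, and $b_j=O(\varepsilon)$ if $\Gamma$ bends at $a_j$. Moreover,*

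$$
z_{j+1}=e^{i\ell_j}\big(z_j+\delta c_jZ(z_j)\big)+O(\varepsilon),\qquad c_j=2k_j\frac{\log(b_j+\varepsilon)}{\log\varepsilon}.\tag{8}
$$

*In particular, $c_j\in[k_j/2,2k_j]$ for small $\varepsilon$. For $\lambda=0$, formula (8) holds for every solution of (2) along $s$ that stays in $D_0$ during this step.*

*Proof. One passage.* Drop the index $j$, measure $\sigma$ from $\sigma_j$, and work on $|\sigma|\le\sigma_*$. Put $\hat b=b+\varepsilon$ and $B=a\cdot\nu=\sin\rho\sin\beta$. By (4) and $\nu'=-\kappa s'$,

$$
|\kappa|\le C\min(1,\varepsilon/\rho)\frac{|B|}{\rho^2}+C\varepsilon,\qquad|B'|\le\rho|\kappa|.
$$

For $|\sigma|\le\hat b$ we have $|B|\le\rho\le2\hat b$. For $|\sigma|\ge\hat b$ we have $|B'|\le C\varepsilon|B|/\sigma^2+C\varepsilon$. Gronwall's inequality gives $|B|\le C\hat b$ throughout. Using (5) and $\min(1,\varepsilon/\rho)\le2\varepsilon/\hat b$, we obtain

$$
|B|\le C\hat b,\qquad\int|\kappa|\le\frac{C\varepsilon}b,\qquad\int|\kappa B|\le C\varepsilon.\tag{9}
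$$

Between consecutive intervals $|\sigma-\sigma_j|\le\sigma_*$, both $\kappa$ and $w$ are $O(\varepsilon)$.

*The distances.* At a bend, $\int|\kappa|$ is bounded below, so $b_j=O(\varepsilon)$.

Suppose $b_j/\sqrt\varepsilon\to\infty$ along a subsequence. We may assume that each $b_l/\sqrt\varepsilon$ either stays bounded or tends to infinity. Let $l<j<l'$ be the nearest indices of the bounded kind. They exist because $\Gamma$ bends on both sides of $a_j$.

Between $a_l$ and $a_{l'}$ the curve $\Gamma$ does not bend, so it is an arc shorter than $\pi$. Thus $a_j$ is a linear combination of $a_l$ and $a_{l'}$. By (9), $\nu$ varies by $O(\sqrt\varepsilon)$ on $[\sigma_l+\sigma_*,\sigma_{l'}-\sigma_*]$, and both $a_l\cdot\nu$ and $a_{l'}\cdot\nu$ are $O(\sqrt\varepsilon)$ there. Hence $\sin b_j=|a_j\cdot\nu(\sigma_j)|=O(\sqrt\varepsilon)$, a contradiction.

*The lengths.* The function $\Omega_j=a_j\cdot s-i\,a_j\cdot s'$ satisfies

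$$
\Omega_j'=i\Omega_j-i\kappa B_j,\qquad\Omega_j(\sigma_j)=\cos b_j=1+O(\varepsilon).
$$

At $\sigma=\sigma_j+\sigma_*$, expand $a_j\cdot a_{j+1}$ in the frame $(s,s',\nu)$. By (9),

$$
\cos\ell_j=\operatorname{Re}(\Omega_j\overline{\Omega}_{j+1})+B_jB_{j+1}=\cos(\sigma_{j+1}-\sigma_j)+O(\varepsilon).
$$

Since $\sigma_{j+1}-\sigma_j\to\ell_j\in(0,\pi)$, it follows that $\sigma_{j+1}-\sigma_j=\ell_j+O(\varepsilon)$.

*The radial change.* Return to one passage and put $y=e^{-i\sigma}z$. By (6), $y$ changes by $O(\varepsilon)$ on $|\sigma|\le\varepsilon$. On $\varepsilon\le|\sigma|\le\sigma_*$ we have $w\le C\varepsilon/|\sigma|$. So $y=z_j+O(\delta)$, and there

$$
y'=\varepsilon V(s)\big(Z(z_j)+O(\delta+|\sigma|)\big)+O(\varepsilon^2/\sigma^2).
$$

The errors integrate to $O(\delta^2+\varepsilon)=O(\varepsilon)$.

By (9), $1-|\rho'|\le\sin^2\beta\le C\min(1,\hat b^2/\sigma^2)$. Hence $\rho=|\sigma|+O(\hat b)$. With $V=k_j/\rho+O(1)$ and (5), this gives

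$$
\int_{\varepsilon\le|\sigma|\le\sigma_*}V\,d\sigma=2k_j\log(1/\hat b)+O(1).
$$

Between passages $y'=O(\varepsilon)$. Together with the length estimate, this proves (8). ∎

Below, the possible limits $\Gamma$ have only finitely many local shapes. The error bounds are then uniform, since a sequence violating them would have a subsequence to which Lemma 8 applies.

### Proof of Theorem 1 for $\alpha=1$

Call a closed geodesic *resonant* if its length lies in $\mathcal L\cap2\pi\mathbb Z$. By (H), it is a chain of boundedly many arcs shorter than $\pi$ between vertices. So there are finitely many resonant geodesics, up to a shift of parameter.

Take one, with $m$ poles per period, and put $\theta_j=\ell_0+\dots+\ell_{j-1}$. Then $e^{i\theta_m}=1$, and iterating (8) gives

$$
z_m-z_0=-\frac{i\delta}2(1+|z_0|^2)^2\,\overline{g(z_0)}+O(\varepsilon),\qquad g(y)=\sum_{j=0}^{m-1}\frac{c_je^{i\theta_j}}{(1-e^{i\theta_j}y)^2}.\tag{10}
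$$

The function $2g$ is the derivative of

$$
H(y)=\sum_{j=0}^{m-1}c_j\frac{1+e^{i\theta_j}y}{1-e^{i\theta_j}y}.
$$

This rational function has degree $d$, the number of distinct $e^{i\theta_j}$. We have $d\ge2$ because $0<\ell_0<\pi$. Its real part is positive inside the unit disc and negative outside. So $H$ is a proper map of degree $d$ from the disc onto a half-plane. By Riemann–Hurwitz, $g$ has exactly $d-1$ zeros in the open disc, counted with multiplicity.

This count does not depend on the weights. Hence the zeros stay in a compact subdisc as the $c_j$ range over $[k_j/2,2k_j]$. Choose a disc $U$, centred at $0$ and of radius less than one, that contains these zeros for all resonant geodesics. Choose a larger closed disc $D_0$ and restrict $\Pi$ as in Section 5.

By Lemma 5, for small $\varepsilon$ each closed solution is of one of two kinds. Either its length is close to $\mathcal L\setminus2\pi\mathbb Z$, or it is close, up to a shift of parameter, to exactly one resonant geodesic. This divides the closed solutions into finitely many pieces that are open and closed throughout $\lambda\in[0,1]$. It divides the fixed points of $\Pi_0$ in the same way.

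No closed solution has $z(0)\in\partial U$. In the nonresonant piece this follows from $e^{iL}\ne1$. In the others it follows from (10), because $\delta/\varepsilon\to\infty$. So the index of each piece is independent of $\lambda$.

At $\lambda=0$, the index of $f_\xi$ is $1$ in the nonresonant piece. In a resonant piece, $f_\xi$ is conjugate to $z_0\mapsto z_m$ by the flow of (2), which is close to a rotation. By (10) its index is the winding number of $\bar g$ on $\partial U$, namely $1-d\ne0$.

By Lemma 7, some piece has nonzero $\Pi_0$-index. By (P), that piece has nonzero $\Pi$-index, so it contains a solution at $\lambda=1$.

Convergence follows as in Section 5. The limiting radial datum satisfies $e^{iL}z=z$, so it is zero unless $L\in2\pi\mathbb Z$. ∎

## 7. Proof of Theorem 2

The distance between the centres of adjacent rhombi is $\ell=2\pi/h$, with $h=4,6,10$ for the three groups. It is the spherical edge length of the octahedron, cuboctahedron and icosidodecahedron, respectively. At these poles $k_a=1/4$. Take $D_0=\{|z|\le3/4\}$.

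**Step 1: the sleeve.** The sleeve of $\tau(\omega)$ has angle $2\pi$ at each rhombus centre. Every other vertex has order at least three and belongs to at most four triangles of the sleeve, so its angle is at most $4\pi/3$. No two centres are joined by a side. Hence every periodic $\tau(\omega)$ is $1$-convex.

The only geodesic of the sleeve is the polygon joining successive centres. To see this, note that the second and third triangles in a rhombus form a convex spherical triangle whose base is a diagonal. A geodesic crosses it from one half of the base to the other, so it passes through the centre.

After the centre it follows a radius of the rhombus. The rhombus has angles less than $\pi$, so the geodesic must leave it at the end of that radius. The radius therefore lies in the fourth triangle. Likewise, the radius arriving at the next centre lies in the first triangle of the next rhombus. These two triangles form a convex kite, so the geodesic is the diagonal of the kite.

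The angle of this polygon at each centre lies strictly between $\pi$ and $2\pi$.

**Step 2: a uniform expansion.** Apply Lemmas 5 and 8, shifting $\omega$ to bring any given index to $0$. Lemma 8 gives $b_j\le C\varepsilon$. Since the limiting angle is less than $\chi_1=2\pi$, Lemma 4 gives $b_j\ge\varepsilon/C$. Thus, for small $\varepsilon$,

$$
z_{j+1}=e^{i\ell}\big(z_j+\tfrac\delta2Z(z_j)\big)+O(\varepsilon),\tag{11}
$$

uniformly in $\omega$, $j$, $\lambda$ and the solution.

**Step 3: isolation.** Put $F(y)=1/(1-y^h)$. Summing the power series of $(1-y)^{-2}$ over the $h$-th roots of unity gives

$$
W(y):=\frac1h\sum_{j=0}^{h-1}e^{-ij\ell}Z(e^{ij\ell}y)=-\frac i2(1+|y|^2)^2\,\overline{F'(y)}.
$$

Let $\phi^t$ be the flow of $W$. It commutes with multiplication by $e^{i\ell}$. Along it,

$$
\frac d{dt}\operatorname{Im}F=-\tfrac12(1+|y|^2)^2|F'(y)|^2<0\qquad(y\ne0).\tag{12}
$$

A complete orbit in $|y|\le1/2$ must therefore tend to $0$ in both time directions. By (12) it is then identically zero.

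*Claim.* Consider bi-infinite sequences in $|z|\le1/2$ satisfying (11) with $Z$ replaced by $(1-\vartheta)Z+\vartheta W$, where $\vartheta\in[0,1]$ and the error constant is fixed. Then $\sup_j|z_j|\to0$ as $\varepsilon\to0$, uniformly over these sequences.

Suppose not, and shift indices so that $|z_0|$ stays bounded away from zero. The points $y_j=e^{-ij\ell}z_j$ satisfy

$$
y_{j+1}-y_j=O(\delta),\qquad y_{j+h}-y_j=\tfrac{h\delta}2W(y_j)+O(\varepsilon).
$$

Place $y_j$ at time $j\delta/2$ and interpolate linearly. Since $\varepsilon/\delta\to0$, a subsequence converges to a nonzero complete orbit of $W$ in $|y|\le1/2$. This is impossible, and the claim follows.

Fix $\varepsilon_0\le\varepsilon_1$ so small that, for $\varepsilon<\varepsilon_0$, all these sequences satisfy $|z_j|<1/4$. By (6), we may also require that the corresponding solutions satisfy $|z(\sigma)|<1/3$. This choice does not depend on $\omega$ or on its period.

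**Step 4: periodic sequences.** Let $\omega$ have period $n$. Restrict its return map $\Pi$ to orbits with $|z|<1/2$ throughout. By Step 3 and Lemma 6, the index is independent of $\lambda$.

Let $\lambda=0$, and let $\xi$ be a fixed point of $\Pi_0$. The index of $f_\xi$ equals that of $P_{n-1}\circ\dots\circ P_0$, where $P_j$ is the map $z_j\mapsto z_{j+1}$. The composition is restricted to orbits in $|z|<1/2$. Deform $P_j$ through

$$
(1-\vartheta)P_j+\vartheta\,e^{i\ell}\phi^{\delta/2},\qquad0\le\vartheta\le1.
$$

Since $\phi^{\delta/2}(z)=z+\frac\delta2W(z)+O(\varepsilon)$, the claim keeps the fixed point set compact.

The final composition is $e^{in\ell}\phi^{n\delta/2}$. By (12) and the identity $F(e^{i\ell}y)=F(y)$, the only fixed point of $e^{in\ell}\phi^t$ is $0$, for every $t>0$. We may therefore compute its index for small $t$. It is $1$ if $h\nmid n$. If $h\mid n$, it is the index of $W$ at $0$, which is $1-h$.

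By (P) and Lemma 7, $\Pi$ has index $\pm1$ or $\pm(h-1)$. So there is a closed solution at $\lambda=1$. It is periodic because $R$ has finite order.

**Step 5: all sequences.** Fix $\varepsilon<\varepsilon_0$. Consider all solutions of the true problem with $|z|\le1/2$ that follow a $G$-image of some $\tau(\omega)$. By Step 2 they stay at distance at least $\varepsilon/C$ from the poles. By Lemma 5(a) and transversality, they form a compact invariant set.

The entries into rhombi form a compact cross-section with bounded return times. Reading off $\omega$ is continuous on this section and intertwines the return map with the shift. The image is closed and contains all periodic sequences, so it is all of $\{+,-\}^{\mathbb Z}$.

Thus every $\omega$ is realized, and the return map has entropy at least $\log2$. Distinct primitive cyclic words give distinct periodic orbits modulo $G$. Finally, the claim and (6) give $|q|\to1$ uniformly. ∎

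## 8. Proof of Proposition 3

We use two results on the planar action $\int_0^T(\frac12|\dot q|^2+c|q|^{-\alpha})\,dt$ of $T$-periodic loops, with $c>0$.

* For $\alpha=1$, among loops that wind once or meet the origin, both the circular orbit and the collision–ejection orbit are minimizers [8].
* For $1<\alpha\le2-1/k$, the collision–ejection orbit minimizes over the closure of the loops of winding number $k$ [3, Theorem 4.1].

**(a)** Write $L=L_{\min}$ and $\mathcal A_0(q)=\int_0^T(\frac12|\dot q|^2+|q|^{-\alpha})\,dt$. By [5, Theorem 3.1], the $\Gamma$-limit is finite only on the $H^1$-closure $\overline{\mathcal K}$. It is at least $\mathcal A_0$ there, with equality on curves avoiding the origin.

For $q\in\overline{\mathcal K}$ and $r=|q|$, Cauchy–Schwarz gives

$$
\mathcal A_0(q)\ge I(r):=\int_0^T\Big(\frac{\dot r^2}2+r^{-\alpha}\Big)dt+\frac{L^2}{2\int_0^Tr^{-2}dt}.
$$

The last term is zero if $r$ vanishes somewhere. Among constants, $I$ has its unique minimum at $r_0$, where $(L/T)^2r_0^{2+\alpha}=\alpha$. Uniform motions of radius $r_0$ show that $\inf_{\mathcal K}\mathcal A_0\le I(r_0)$.

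Apply Gordon's theorem, with $c=(2\pi/T)^2r_0^3$, to the planar loop of radius $r$ that winds once with angular velocity proportional to $r^{-2}$. If $r$ vanishes somewhere, use the rectilinear loop instead. It shows that

$$
\int_0^T\Big(\frac{\dot r^2}2+\frac cr\Big)dt+\frac{2\pi^2}{\int_0^Tr^{-2}dt}
$$

is minimal at $r\equiv r_0$. Multiply by $(L/2\pi)^2$, noting that $(L/2\pi)^2c=\alpha r_0^{1-\alpha}$. The convexity inequality

$$
r^{-\alpha}\ge r_0^{-\alpha}+\alpha r_0^{1-\alpha}(r^{-1}-r_0^{-1})
$$

then gives

$$
I(r)-I(r_0)\ge\frac12\Big(1-\frac{L^2}{4\pi^2}\Big)\int_0^T\dot r^2\,dt.
$$

A minimizer therefore has $r\equiv r_0$. Equality in Cauchy–Schwarz gives constant speed. Away from the axes the minimizer solves the Kepler equation, so its arcs are circles centred at the origin. It must meet an axis unless $\mathcal K$ contains a loop in a plane through the origin.

**(b)** Put $k=\lceil1/(2-\alpha)\rceil$ and $c=1+\varepsilon\min_{S^2}V$. For $q\in\mathcal K$, let $\sigma(t)$ be the length of $q/|q|$ on $[0,t]$. Then $\sigma(T)>2\pi k$.

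The planar loop $|q(t)|e^{2\pi ik\sigma(t)/\sigma(T)}$ has winding number $k$. Its action with constant $c$ is strictly smaller than the action of $q$ for (1). By the quoted results, the action of $q$ therefore exceeds the collision–ejection value $\mathcal A_{\rm coll}$.

Now run the collision–ejection motion along the ray through a minimum point of $V|_{S^2}$, and extend it by $q(t+T)=Rq(t)$. Its action for (1) is exactly $\mathcal A_{\rm coll}$. On $|t|\le t_*$, replace it by a fixed pole-free spherical path, traversed at radius $|q(t_*)|$ and chosen so that the resulting curve lies in $\mathcal K$.

Since $|q(t_*)|\asymp t_*^{2/(2+\alpha)}$, the action changes by $O(t_*^{(2-\alpha)/(2+\alpha)})$. Hence the infimum over $\mathcal K$ is at most $\mathcal A_{\rm coll}$, and no curve in $\mathcal K$ attains it. ∎

## References

1. S. Bolotin, *Degenerate billiards in celestial mechanics*, arXiv:1612.08907.
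2. K. Constantineau, C. García-Azpeitia, J.-P. Lessard, *Platonic constellations of periodic motions in the $(n+1)$-body problem*, arXiv:2609.10242.
3. M. Fenucci, *A generalization of Gordon's Theorem to arbitrary winding number*, arXiv:2610.31872.
4. M. Fenucci, G. F. Gronchi, *On the stability of periodic $N$-body motions with the symmetry of Platonic polyhedra*, Nonlinearity 31 (2018).
5. M. Fenucci, G. F. Gronchi, *Symmetric constellations of satellites moving around a central body of large mass*, J. Dynam. Differential Equations 35 (2023); arXiv:2003.04580.
6. G. Fusco, G. F. Gronchi, *Platonic polyhedra, periodic orbits and chaotic motions in the $N$-body problem with non-Newtonian forces*, J. Dynam. Differential Equations 26 (2014).
7. G. Fusco, G. F. Gronchi, P. Negrini, *Platonic polyhedra, topological constraints and periodic solutions of the classical $N$-body problem*, Invent. Math. 185 (2011).
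8. W. B. Gordon, *A minimizing property of Keplerian orbits*, Amer. J. Math. 99 (1977).
9. R. Montgomery, *Fitting hyperbolic pants to a three-body problem*, Ergodic Theory Dynam. Systems 25 (2005).
10. D. Rojas, *The monotonicity of the apsidal angle using the theory of potential oscillators*, arXiv:1710.08133.
11. S. Terracini, A. Venturelli, *Symmetric trajectories for the $2N$-body problem with equal masses*, Arch. Ration. Mech. Anal. 184 (2007).
12. A. Venturelli, *Application de la minimisation de l'action au problème des $N$ corps dans le plan et dans l'espace*, thesis, Université Paris 7, 2002.
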